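\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\T}{{\cal T}}
\newcommand{\J}{{\cal J}}
\begin{document}
\title{Ordering of the Graviton Emissivities at All Energies in the Background of the Higher-Dimensional Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hawking emissivities of the bulk gravitons are compared without approximation for the $(4+n)$-dimensional non-rotating black hole. It is proved that for every $n\geq1$, every partial wave and every energy, a scalar- or vector-mode graviton state is emitted strictly more strongly than the corresponding tensor-mode or spin-$0$ state. The proof uses a finite system of exact functional relations, which is shared by all modes and determines the tensor-mode greybody factor uniquely. It follows that at every energy the graviton spectrum exceeds $(n+1)(n+4)(n+6)/[6(n+2)]$ times the $\ell\geq2$ part of the spin-$0$ spectrum, and that the tensor mode carries less than its share of the polarizations.
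\end{abstract}

In models with large extra dimensions \cite{add}, a small black hole can radiate both on the brane and into the bulk. Emparan, Horowitz and Myers argued that the brane receives most of the energy \cite{ehm}. The graviton is the one field which must propagate in the bulk, so its emissivity is central to this question.

Kodama and Ishibashi reduced the gravitational perturbations of the $(4+n)$-dimensional Schwarzschild black hole to three radial equations, for the scalar, vector and tensor modes \cite{ki}. Low-energy approximations were given in Refs.~\cite{low,ccg}. The full spectra were computed numerically by Cardoso, Cavagli\`a and Gualtieri for $n\leq7$ \cite{ccg}, and by Park for $n=0,1,2,6$ \cite{park}. Park compared each mode with a bulk spin-$0$ field, and found that the total ratio rises from $0.05$ at $n=0$ to $35$ at $n=6$. For later numerical work and a review see Ref.~\cite{later}. Hod argued from geometrical optics that each polarization radiates like a black body at large $n$ \cite{hod}.

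These results leave open how the modes compare at general energy, angular momentum and dimension. The rigorous bounds of Ref.~\cite{visser} apply to one potential at a time and do not order two greybody factors. Nor is it enough to compare the potentials, since a lower barrier need not transmit more. At high energy the reflection probabilities of the three modes are exponentially small and agree at leading order. In the following we will show that the tensor mode has the smallest greybody factor in all cases.

Our method builds on two earlier ideas. The first is the continuation of the radial equation to $r=0$, which gives the greybody factor $(e^{\omega/T_H}-1)/(e^{\omega/T_H}+3)$ at large imaginary frequency \cite{neitzke}. The second comes from the ODE/IM correspondence. There, Wronskians of rotated solutions obey functional relations called T-systems \cite{dt}, these systems close at roots of unity \cite{kss}, and apparent singularities describe excited states \cite{blz}. The vector and tensor equations belong to the family studied in Ref.~\cite{lvz}. Such relations have been applied to quasinormal modes \cite{fg}, and uniqueness theorems for some related systems are known \cite{hr}. To our knowledge the closed system derived below, and its use to compare different fields, are new.

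We take the horizon radius as the unit of length and put $M=n+1\geq2$ and $N=n+2$. The metric is
\begin{equation}
ds^2=-h\,dt^2+h^{-1}dr^2+r^2d\Omega_N^2,\qquad h=1-y,\qquad y=r^{-M},
\end{equation}
and the temperature is $T_H=M/4\pi$. Let $r_*$ be the principal value of $\int_0^r dr/h$, and let $L=\ell(\ell+M)$. All radial equations have the form \cite{ki,ccg}
\begin{equation}\label{radial}
\Big(\frac{d^2}{dr_*^2}+\omega^2\Big)\Psi=\frac{h}{r^2}\Big[L+\frac{N(N-2)}{4}+\Big(\frac{N^2}{4}-P\Big)y\Big]\Psi .
\end{equation}
Except for the scalar mode, $P=q^2$ is a constant. The tensor mode ($\ell\geq2$) and the spin-$0$ field ($\ell\geq0$) have $q=0$. The vector mode ($\ell\geq2$) has $q=N$. The two modes of a bulk photon ($\ell\geq1$) have $q=1$ and $q=M$. For the scalar mode ($\ell\geq2$), subtracting the tensor potential from the Kodama--Ishibashi potential gives
\begin{equation}\label{PS}
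P=\frac{2M(1+z_0)(N+z_0y)}{(1+z_0y)^2},\qquad z_0=\frac{N(N+1)}{2(L-N)} .
\end{equation}
We denote the greybody factors by $\T^{(S)}_\ell$, $\T^{(V)}_\ell$ and $\T^{(T)}_\ell=\T^{(0)}_\ell$, where the last refers to spin $0$. Our result is the following.

\medskip
\noindent{\bf Theorem.} {\it For all $n\geq1$, $\ell\geq2$ and $\omega>0$,
\begin{equation}\label{main}
\T^{(S)}_\ell(\omega)>\T^{(T)}_\ell(\omega),\qquad \T^{(V)}_\ell(\omega)>\T^{(T)}_\ell(\omega).
\end{equation}
Both photon greybody factors exceed $\T^{(0)}_\ell$ for $\ell\geq1$. Moreover, $\T^{(0)}_\ell(\omega)$ decreases strictly with $\ell$, increases strictly with $\omega$, and is smaller than $(e^{\omega/T_H}-1)/(e^{\omega/T_H}+3)$.}
\medskip

We first treat $P=q^2$ and return to the scalar mode afterwards. For $q=0$ we allow any real $\ell\geq0$. Introduce $\rho$, $z$ and $\kappa$ by $z=\rho^M=-r^M$ and $\kappa^2\rho^2=-\omega^2r^2$. Then $\phi=r^{-N/2}\Psi$ obeys
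\begin{equation}\label{ode}
(A\phi')'=\frac{1}{M^2}\Big[L+\frac{P}{z}+\frac{\kappa^2\rho^2z}{1+z}\Big]\phi,\qquad A=z(1+z),
\end{equation}
where a prime means $d/dz$. In terms of $s=\int_0^\rho d\rho/(1+\rho^{-M})$ and $\psi=\rho^{N/2}\phi$, this becomes
\begin{equation}\label{sch}
\frac{d^2\psi}{ds^2}=(\kappa^2+{\cal V})\psi,\qquad
{\cal V}=\frac{1+z}{z\rho^2}\Big[L+\frac{N(N-2)}{4}+\frac{P-N^2/4}{z}\Big].
\end{equation}
For two solutions of Eq.~(\ref{ode}) the Wronskian
\begin{equation}
\br{\phi_1}{\phi_2}=-iMA\,(\phi_1\phi_2'-\phi_2\phi_1')
\end{equation}
is constant. Any four solutions satisfy the Pl\"ucker identity
\begin{equation}\label{pl}
\br{\phi_1}{\phi_2}\br{\phi_3}{\phi_4}-\br{\phi_1}{\phi_3}\br{\phi_2}{\phi_4}+\br{\phi_1}{\phi_4}\br{\phi_2}{\phi_3}=0 .
\end{equation}

The point $\rho=\infty$ is an irregular singularity of rank one. By the standard theory \cite{olver}, for $|\arg\kappa|\leq\pi/2+\pi/M$ there is a unique solution $g(\kappa)$ in the sector $|\arg\rho|\leq\pi/M$ with
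\begin{equation}
g(\kappa)\sim(2\kappa)^{-1/2}\rho^{-N/2}e^{-\kappa s}\qquad(\rho\to\infty,\ |\arg\kappa\rho|\leq\pi/2).
\end{equation}
It is holomorphic in $\kappa$ and continuous in $L$. We continue it around the origin within $0<|\rho|<1$, and define $(R\phi)(\rho)=\phi(e^{2\pi i/M}\rho)$. The rotation $R$ preserves the Wronskian and replaces $\kappa$ by $e^{2\pi i/M}\kappa$ in Eq.~(\ref{ode}). Therefore
\begin{align}
Q_j(\omega)&=\br{R^jg(ie^{-i\pi j/M}\omega)}{g(-ie^{i\pi j/M}\omega)},\nonumber\\
X(\omega)&=\br{Rg(e^{-i\pi/M}\omega)}{g(e^{i\pi/M}\omega)},\label{defs}\\
Y(\omega)&=\br{R^Mg(\omega)}{g(\omega)}\nonumber
\end{align}
are independent of $\rho$. Each satisfies $F(\bar\omega)=\overline{F(\omega)}$, and evaluation at infinity gives $Q_0=1$.

Let $p=\lfloor M/2\rfloor$. We consider $Q_1,\dots,Q_p$ in the sector $|\arg\omega|\leq\pi/M$, and $X$ in $|\arg\omega|\leq\pi/2$. When $M$ is odd we add $Q_{p+1}$ and $Y$, both in $|\arg\omega|\leq\pi/2M$. The point $\omega=0$ is always excluded. We call this finite set of functions the {\it family} of the mode.

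Now we relate the family to the greybody factor. For $r>1$ let $\Psi_\pm\sim e^{\pm i\omega r_*}$ at infinity and $\psi_\pm\sim e^{\pm i\omega r_*}$ at the horizon, and write
\begin{equation}
\Psi_-=a\psi_-+b\psi_+,\qquad \Psi_+=\tilde b\psi_-+\tilde a\psi_+,\qquad a\tilde a-b\tilde b=1 .
\end{equation}
For real $\omega$ the tilde is complex conjugation, and $\T=|a|^{-2}$. Put $\zeta=\omega/4T_H$. At $\rho=e^{\pm i\pi/M}r$ with $r>1$ one has $s=e^{\pm i\pi/M}(r_*\pm i\pi/M)$. Omitting the factor $(2\kappa)^{-1/2}\rho^{-N/2}$, we thus have
\begin{align*}
g(\pm ie^{-i\pi/M}\omega)&=e^{\pm\zeta}\Psi_\mp&&\mbox{at }\rho=e^{i\pi/M}r,\\
g(-ie^{i\pi/M}\omega)&=e^{\zeta}\Psi_+&&\mbox{at }\rho=e^{-i\pi/M}r.
\end{align*}
The first line is continued to $r<1$ below the point $r=1$, which multiplies $\psi_\pm$ by $e^{\pm\zeta}$. The second is continued above it, which gives $e^{\mp\zeta}$. For $r<1$ the bracket $\br{Rg(\kappa_1)}{g(\kappa_2)}$ is $i(4\kappa_1\kappa_2)^{-1/2}$ times the $r_*$-Wronskian of these continuations. Since $\psi_-$ and $\psi_+$ have Wronskian $2i\omega$, we find
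\begin{equation}\label{QX}
Q_1(\omega)=b\tilde b\,(e^{4\zeta}-1)-1,\qquad X(-i\omega)=2i\,\tilde a\tilde b\sinh2\zeta .
\end{equation}
Both formulas continue analytically to $0\leq\arg\omega<\pi/M$. For real $\omega$ the first gives
\begin{equation}\label{grey}
\T(\omega)=\frac{e^{\omega/T_H}-1}{e^{\omega/T_H}+Q_1(\omega)},\qquad Q_1\geq-1 .
\end{equation}
So Eq.~(\ref{main}) says that the tensor mode has the largest $Q_1$.

Next we show that the family obeys a closed system. For $\omega>0$, with the argument omitted when it is $\omega$,
\begin{align}
|X(i\omega)|^2&=(1+Q_1)(1+e^{-\omega/T_H}Q_1),\label{r0}\\
|Q_j(e^{i\pi/M}\omega)|^2&=Q_{j-1}Q_{j+1}+|X(ie^{-i\pi j/M}\omega)|^2\qquad(1\leq j<M/2).\label{r1}
\end{align}
For even $M$ the last relation is
\begin{equation}\label{r2}
|Q_p(e^{i\pi/M}\omega)|^2=\big(Q_{p-1}+(-1)^qX\big)^2,
\end{equation}
while for odd $M$ there are two more,
\begin{align}
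|Q_{p+1}(e^{i\pi/2M}\omega)|^2&=|Q_p(e^{i\pi/2M}\omega)|^2+XY,\label{r3}\\
|Y(e^{i\pi/2M}\omega)|^2&=(Q_p+Q_{p+1})^2.\label{r4}
\end{align}
Each member of the family appears once on the left, on the boundary of its sector. Every function on the right, apart from $Q_0=1$, is a member evaluated in the interior of its sector.

Eq.~(\ref{r0}) follows from Eq.~(\ref{QX}). Eq.~(\ref{r1}) is the identity (\ref{pl}) for
\begin{gather*}
\phi_1=R^{j+1}g(ie^{-i\pi(j+1)/M}\omega),\qquad \phi_2=R^{j}g(ie^{-i\pi(j-1)/M}\omega),\\
\phi_3=Rg(-ie^{i\pi(j-1)/M}\omega),\qquad \phi_4=g(-ie^{i\pi(j+1)/M}\omega),
\end{gather*}
and it also holds for $j=M/2$.

For even $M$ the map $U=R^p$ sends $\rho$ to $-\rho$ and preserves Eq.~(\ref{ode}). The exponents at $\rho=0$ are $\pm q$, so $U$ has the double eigenvalue $(-1)^q$, and $U+U^{-1}=2(-1)^q$. With $G=Rg(e^{-i\pi/M}\omega)$ and $H=g(e^{i\pi/M}\omega)$ we have
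\[
X=\br GH,\qquad Q_{p+1}=\br{UG}{H},\qquad Q_{p-1}=\br{UH}{G}=-\br{U^{-1}G}{H}.
\]
Hence $Q_{p+1}=Q_{p-1}+2(-1)^qX$. Inserting this into Eq.~(\ref{r1}) with $j=p$ gives Eq.~(\ref{r2}).

For odd $M$ let $U=R^M$. Take $f=g(\omega)$, $G=R^pg(e^{i\pi/M}\omega)$ and $H=R^{-p}g(e^{-i\pi/M}\omega)$. At the points $e^{\pm i\pi/2M}\omega$ the values of $Q_p$ are $\br Gf$ and $\br fH$, and those of $Q_{p+1}$ are $\br{Uf}{G}$ and $\br{UH}{f}$. Also $X=\br{UH}{G}$ and $Y=\br{Uf}{f}$. Eq.~(\ref{pl}) for $(Uf,G,UH,f)$ is then Eq.~(\ref{r3}).

For Eq.~(\ref{r4}) take instead $G=R^pg(e^{i\pi/2M}\omega)$ and $H=g(e^{-i\pi/2M}\omega)$. The exponents at $\rho=0$ are integers, so $U$ is unipotent. The form $B(\phi_1,\phi_2)=\br{(U-1)\phi_1}{\phi_2}$ is therefore symmetric and of rank at most one, which gives $B(G,G)B(H,H)=B(H,G)^2$. The factors on the left are $Y(e^{\pm i\pi/2M}\omega)$, and $B(H,G)=Q_p+Q_{p+1}$.

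We also need the behavior of the family at high and low energies. The map $s(\rho)$ is a Schwarz--Christoffel map in $z$, and the image of $|\arg\rho|<\pi/M$ contains the sector $|\arg s|\leq\pi/M$. We work on one of the rays $\arg s=\pm\pi/M$, chosen so that $|\arg\kappa s|\leq\pi/2$. The two limits below are uniform in $\arg\omega$. For $q=0$ they are also locally uniform in $\ell$.

Let $\mu=q/N$. On these rays and near $s=0$,
\[
{\cal V}=(\mu^2-\tfrac14)s^{-2}+O(|s|^{-1-1/N}).
\]
In the variable $\tau=\kappa s$, Eq.~(\ref{sch}) is thus a Bessel equation with a perturbation $O(|\kappa|^{-M/N}|\tau|^{-1-1/N})$, which is integrable at infinity. The Volterra equation on $|\tau|\geq1$ shows that $g\to(\pi N)^{-1/2}K_\mu(\tau)$ as $\kappa\to\infty$, together with the first derivative. By continuous dependence this persists on the circle $|\tau|=1$, where $R$ multiplies $\tau$ by $e^{2\pi iN/M}$. The two Bessel arguments in each bracket of Eq.~(\ref{defs}) then differ by a factor $e^{i\pi c}$, and the continuation formula for $K_\mu$ gives
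\begin{equation}\label{high}
F(\omega)\to\frac{\sin c\pi\mu}{\sin\pi\mu}\quad(\omega\to\infty),\qquad c=2j+1,\ 2,\ 2N\ \mbox{ for }\ F=Q_j,\ X,\ Y .
\end{equation}
For integer $\mu$ the quotient is understood as a limit. It equals $c$ when $q=0$, and its modulus never exceeds $c$.

Let $\nu=\ell+M/2$. On the rays, ${\cal V}=(\nu^2-\frac14)s^{-2}+O(|s|^{-3})$ for $|s|\geq1$. The function $\sqrt\tau K_\nu(\tau)$ has no zeros there, and its modulus is comparable to $e^{-{\rm Re}\,\tau}(1+|\tau|^{1/2-\nu})$. The Volterra equation for the ratio of $\psi$ to this function therefore has a kernel $O(|s|^{-2})$, uniformly in $\kappa$. By dominated convergence,
\[
(\kappa/2)^{\nu}g\to\frac{\Gamma(\nu)}{2\sqrt\pi}\,u\qquad(\kappa\to0),
\]
where $u\sim\rho^{-\ell-M}$ is the decaying static solution. On static solutions $R$ has the eigenvalues $e^{\pm i\vartheta}$ with $\vartheta=2\pi q/M$, so $R+R^{-1}=2\cos\vartheta$. It follows that
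\begin{equation}\label{low}
\Big(\frac\omega2\Big)^{2\nu}F(\omega)\to\frac{\Gamma(\nu)^2}{4\pi}\,\frac{\sin j\vartheta}{\sin\vartheta}\,w\quad(\omega\to0),\qquad w=\br{Ru}{u},
\end{equation}
where $j$ is the power of $R$ in the definition of $F$.

With $\lambda=\ell/M$, the static solution is
\[
u=z^{-1-\lambda}\,{}_2F_1\big(1+\lambda+\tfrac qM,\,1+\lambda-\tfrac qM;\,2+2\lambda;\,-\tfrac1z\big).
\]
Its connection formula at $z=0$, extended by continuity when $2q/M$ is an integer, gives
\begin{equation}\label{wq}
w_q=\frac{2\pi M\,\Gamma(2+2\lambda)^2}{\Gamma(1+\lambda+q/M)^2\,\Gamma(1+\lambda-q/M)^2}.
\end{equation}
All arguments are positive for the allowed $\ell$. Since $\Gamma$ is strictly log-convex, $0<w_q<w_0$ for $q\neq0$. As a check, Eqs.~(\ref{grey}), (\ref{low}) and (\ref{wq}) reproduce the low-energy formula (4.23) of Ref.~\cite{ccg}.

Now we explain how two families are compared. Suppose that the $q=0$ family $\{F\}$ for some $\ell$ has no zeros in its closed sectors. By Eq.~(\ref{high}) it is then positive for $\omega>0$. Let $\{\hat F\}$ be another set of functions, holomorphic in the same sectors, continuous up to the boundary rays and real for $\omega>0$. Assume that
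\begin{itemize}
\item[(a)] $\{\hat F\}$ satisfies Eqs.~(\ref{r0})--(\ref{r4}) with ``$\leq$'', once every term on the right is replaced by its modulus;
\item[(b)] $\limsup|\hat F/F|\leq1$ as $\omega\to0$ and as $\omega\to\infty$, for every member.
\end{itemize}
We claim that
\begin{equation}\label{comp}
|\hat F|\leq|F|\quad\mbox{throughout every sector.}
\end{equation}

Indeed, each function $\delta_F=\ln|\hat F/F|$ is subharmonic. Let $\Delta$ be the largest of their suprema, and suppose $\Delta>0$. By (b) it is finite and attained. It is not attained at an interior point, because that $\delta_F$ would be constant, contrary to (b). Thus $|\hat F|<e^\Delta|F|$ at all interior points for all members, while equality holds at a boundary point for some member.

Consider the relation which has this boundary value on its left. For $\{F\}$ its right side is a sum of positive terms, each of degree at most two in interior values. By (a), the left side for $\{\hat F\}$ is then strictly less than $e^{2\Delta}$ times the left side for $\{F\}$. This contradicts the equality and proves Eq.~(\ref{comp}).

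If in addition $\limsup_{\omega\to0}|\hat Q_1/Q_1|<1$, then $\delta_{Q_1}$ is not identically zero, and the maximum principle gives
\begin{equation}\label{strict}
|\hat Q_1(\omega)|<Q_1(\omega)\qquad(\omega>0).
\end{equation}

It remains to show that the $q=0$ family has no zeros. We begin with $\ell=0$, and define $\J$ and $m$ by
\begin{equation}
g(\kappa)=(\pi N)^{-1/2}\J(\kappa)\big[\tfrac12m(\kappa)-N\ln\rho\big]+o(1)\qquad(\rho\to0).
\end{equation}
Evaluating the Wronskian at the origin gives
\begin{equation}\label{Jm}
\br{R^jg(\kappa_1)}{g(\kappa_2)}=\J(\kappa_1)\J(\kappa_2)\Big[\frac{2jN}{M}+\frac{m(\kappa_2)-m(\kappa_1)}{2\pi i}\Big].
\end{equation}
The Jost function $\J$ has no zero with ${\rm Re}\,\kappa>0$, since a zero would imply $\int_0^\infty\rho^N(|dg/ds|^2+\kappa^2|g|^2)ds=0$. It has none at $\kappa=\pm ik$, $k>0$, because $g(ik)$ and $g(-ik)$ are complex conjugate and independent. Also, $Q_0=1$ reads
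\begin{equation}\label{imm}
-{\rm Im}\,m(ik)=\pi/|\J(ik)|^2 .
\end{equation}
As $\kappa\to0$, $|\J|\to\infty$ and $m$ has a real limit. As $\kappa\to\infty$, $\J\to1$ and $m+2\ln\kappa$ has a real limit. For the latter, the Volterra estimate extends down to $\tau=0$ because $|\tau|^{-1/N}\ln^2|\tau|$ is integrable there.

We need a lower bound on $|\J(ik)|$. Let $\phi$ be the solution with $\kappa=ik$ and $\phi(0)=1$, and use a dot for $d/ds$. Then $\eta=-\rho^{N/2}\dot\phi/(k\sqrt N)$ behaves as $ks^{3/2}/2$ at the origin and obeys $\ddot\eta=(W-k^2)\eta$, where
\[
W=\frac{3N^2}{4\rho^2}(v+1)(v+v_0),\qquad v=\rho^{-M},\qquad v_0=\frac{N+2}{3N}.
\]
Since $N\geq3$ and $1/3<v_0<1$, we have
\begin{align*}
0<-\rho\,\dot W/W&=2(v+1)+Mv+\frac{Mv(v+1)}{v+v_0}\leq2Nv+2+M(1-v_0)\\
&\leq2N(v+\sqrt{v_0})\leq\frac{4}{\sqrt3}\,\rho\sqrt W .
\end{align*}
Thus $W$ decreases, and integration of $d(W^{-1/2})/ds\leq2/\sqrt3$ gives $W\geq3/(4s^2)$.

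The quantity $\dot\eta^2+(k^2-W)\eta^2$ therefore increases. Comparing $\br g\phi$ at $0$ and $\infty$ shows that its limit is $2k|\J(ik)|^2/\pi$. At the turning point $W=k^2$ it equals $\dot\eta^2$. This point is not before $s_1=\sqrt3/2k$, and $\dot\eta$ is positive and increasing up to it. On $(0,s_1]$, Sturm comparison shows that $\dot\eta$ is at least the derivative of $\sqrt s\,J_1(ks)$. By the Bessel series this derivative is at least $k\sqrt s\,(\frac34-\frac7{32}k^2s^2)$. Hence
\begin{equation}
|\J(ik)|^2\geq\frac{\pi\sqrt3}{4}\Big(\frac{75}{128}\Big)^2>\frac25 .
\end{equation}
The minimum modulus principle extends $|\J|^2>2/5$ to ${\rm Re}\,\kappa\geq0$. The function ${\rm Im}\,m$ is bounded, harmonic and odd in $\arg\kappa$, so Eq.~(\ref{imm}) gives
\[
0\leq-{\rm Im}\,m(\kappa)\leq5\arg\kappa\qquad(0\leq\arg\kappa\leq\pi/2).
\]

When $\kappa_1$ and $\kappa_2$ lie in the closed right half-plane, the real part of the square bracket in Eq.~(\ref{Jm}) is consequently at least
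\begin{equation}\label{re}
\frac{2jN}{M}-\frac{5\alpha}{2\pi},\qquad \alpha=\max(\arg\kappa_2,0)+\max(-\arg\kappa_1,0).
\end{equation}
For each $Q_j$ in its sector, $\alpha\leq\pi/M$. For $X$ in $|\arg\omega|\leq\pi/2-\pi/M$, $\alpha\leq\max(2\pi/M,\pi/2)$. In both cases Eq.~(\ref{re}) is positive, so there are no zeros. The function $Y=2N\J^2$ has none either.

For the rest of the sector of $X$ we first show that $|Q_1|>1$. If $M=2$, then $Q_1=3\J^2$ and this is clear. If $M\geq3$, take $\arg\omega=\pi/M$, so that $\kappa_1$ is imaginary. Then $\alpha=\pi/6$ for $M=3$ and $\alpha=0$ for $M>3$. Keeping the contribution (\ref{imm}) of $\kappa_1$, we get
\[
|Q_1|\geq|\J(\kappa_1)\J(\kappa_2)|\Big(2+\frac{1}{2|\J(\kappa_1)|^2}\Big)\geq2|\J(\kappa_2)|>1 .
\]
The minimum modulus principle extends this to the sector of $Q_1$. By Eq.~(\ref{QX}), $\tilde b\neq0$ for $0\leq\arg\omega<\pi/M$. In the same range $\tilde a\neq0$: for real $\omega$ we have $|\tilde a|\geq1$, and otherwise a zero would give the self-adjoint problem (\ref{radial}) a non-real eigenvalue. So $X(-i\omega)\neq0$ there. With its complex conjugate, this completes the case $\ell=0$.

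Now consider the set of $\ell\geq0$ for which the $q=0$ family has no zeros. It contains $\ell=0$. It is open, because Eqs.~(\ref{high}) and (\ref{low}) confine any zeros to an annulus, locally uniformly in $\ell$. For $\ell>0$ in this set we may take $\{\hat F\}$ to be the $\ell=0$ family, since then $\hat F/F=O(\omega^{2\ell})$ at low energy. Eq.~(\ref{comp}) gives $|F|\geq|\hat F|>0$, and this bound survives limits in $\ell$. The set is therefore also closed, so it contains every $\ell\geq0$.

The theorem for $P=q^2$ now follows from Eqs.~(\ref{grey}) and (\ref{strict}). The vector-mode and photon families with the same $\ell$ satisfy (a) by the triangle inequality. They satisfy (b), strictly at low energy, by Eqs.~(\ref{high})--(\ref{wq}). The last three statements of the theorem come from three further choices of $\{\hat F\}$:
\begin{itemize}
\item the $q=0$ family with a smaller $\ell$, which shows that $Q_1$ increases with $\ell$;
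\item $\hat F(\omega)=F(\sigma\omega)$ with $\sigma>1$, which shows that $Q_1$ decreases with $\omega$;
\item the constants $c$ of Eq.~(\ref{high}), which show that $Q_1>3$.
\end{itemize}
The last two choices satisfy Eq.~(\ref{r0}) with ``$\leq$'' and the other relations with equality. Applying Eq.~(\ref{comp}) in both directions also shows that the tensor family is the only zero-free solution of the $q=0$ system with the limits (\ref{high}) and (\ref{low}).

We turn to the scalar mode. By Eq.~(\ref{PS}),
\[
P=\frac{2M(1+z_0)\,z\,(Nz-z_0)}{(z-z_0)^2}.
\]
This vanishes at $z=0$ and is bounded at infinity, so at both points the equation behaves as for $q=0$. Two things must be checked: the new singular point $z_0$, and the value of $w$.

Writing $\phi=\chi/(z-z_0)$ turns Eq.~(\ref{ode}) into
\begin{equation}\label{chi}
(A\chi')'-\frac{2A\chi'+\beta\chi}{z-z_0}=\Lambda\chi,\qquad
\beta=1+\frac{2(1+z_0)}{M},\quad \Lambda=\frac{1}{M^2}\Big[L+\frac{\kappa^2\rho^2z}{1+z}\Big].
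\end{equation}
The exponents at $z_0$ are $0$ and $3$. The Frobenius recursion shows that there is no logarithm precisely when
\begin{equation}
A\gamma'=\beta\gamma\ \mbox{ at } z=z_0,\qquad \gamma=2\Lambda-\frac{\beta^2}{2A} .
\end{equation}
The part proportional to $\kappa^2$ holds because the logarithmic derivative of $z^{1+2/M}/(1+z)$ at $z_0$ is $\beta/A$. The remaining part is $\beta(A'+\beta)=4LA/M^2$ at $z_0$. It reduces to $2(L-N)z_0=N(N+1)$, which is the definition of $z_0$.

All solutions are thus single-valued around $z_0$ for every $\kappa$, so $g$ and $R$ are well defined. The rays used for the two limits avoid $z_0$. Hence Eqs.~(\ref{QX})--(\ref{low}) hold for the scalar mode with $q=0$, except that $w$ takes a new value $w_S$.

To find it, let $u$ be the static tensor solution, for which $(Au')'=Lu/M^2$. Substitution shows that
\begin{equation}
\chi=\big[\xi(z-z_0)-\tfrac12\beta\big]u+Au',\qquad \xi=-\frac{\beta(1+2z_0)}{4z_0(1+z_0)},
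\end{equation}
solves Eq.~(\ref{chi}) at $\kappa=0$. (That the static scalar equation is solvable by hypergeometric functions is known \cite{ki}.) The ratio $\phi/u$ tends to $\xi-1-\lambda$ at infinity and to $\xi+\beta/2z_0$ at the origin. For $q=0$ the quantity $w$ is $2\pi M$ times the square of the coefficient of $\ln z$ at the origin. Therefore
\begin{equation}
\frac{w_S}{w_0}=\Big[\frac{\xi+\beta/2z_0}{\xi-1-\lambda}\Big]^2=\Big[\frac{\ell(\ell-1)}{(\ell+M)(\ell+N)}\Big]^2<1 .
\end{equation}
The scalar family thus satisfies (a) and (b), and Eq.~(\ref{strict}) applies. This completes the proof of the theorem.

Finally we discuss the emission spectra. The energy emitted in a given mode per unit time and frequency is
\begin{equation}
{\cal E}(\omega)=\frac{\omega}{2\pi}\sum_\ell\frac{{\cal N}_\ell\,\T_\ell(\omega)}{e^{\omega/T_H}-1}.
\end{equation}
The spin-$0$ field and the scalar mode have the multiplicity ${\cal N}^{(S)}_\ell=(2\ell+n+1)(\ell+n)!/[\ell!(n+1)!]$. The other multiplicities \cite{ccg,park} can be written as
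\begin{equation}
\frac{{\cal N}^{(V)}_\ell}{{\cal N}^{(S)}_\ell}=\frac{(n+1)L}{L+n},\qquad
\frac{{\cal N}^{(T)}_\ell}{{\cal N}^{(S)}_\ell}=\frac{n(n+3)(L-N)}{2(L+n)} .
\end{equation}
Let ${\cal E}^{(0)}_\ell$ be the $\ell$-th term of the spin-$0$ spectrum, and let $d_n=(n+1)(n+4)/2$ be the number of graviton polarizations. Adding the three modes and using Eq.~(\ref{main}), we obtain for every $\omega>0$
\begin{equation}\label{spec}
{\cal E}^{\rm grav}>d_n\sum_{\ell\geq2}\frac{L-n}{L+n}\,{\cal E}^{(0)}_\ell>\frac{(n+1)(n+4)(n+6)}{6(n+2)}\sum_{\ell\geq2}{\cal E}^{(0)}_\ell .
\end{equation}
Table I gives the corresponding lower bound for each mode. The tensor column uses only the multiplicities, while the others need the theorem.

\begin{center}
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{c|c|c|c|c}\hline
 & scalar mode & vector mode & tensor mode & total\\ \hline\hline
$5d$ & $1$ & $16/9$ & $10/9$ & $35/9$\\
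$6d$ & $1$ & $5/2$ & $5/2$ & $6$\\
$10d$ & $1$ & $21/4$ & $45/4$ & $35/2$\\
$(4+n)d$ & $1$ & $\frac{2(n+1)(n+3)}{3(n+2)}$ & $\frac{n(n+3)(n+4)}{6(n+2)}$ & $\frac{(n+1)(n+4)(n+6)}{6(n+2)}$\\ \hline
\end{tabular}

\smallskip
Table I: Lower bounds on ${\cal E}/\sum_{\ell\geq2}{\cal E}^{(0)}_\ell$, valid at every energy.
\end{center}

The tensor mode accounts for $n(n+3)/2$ of the $d_n$ polarizations. In the same way, Eq.~(\ref{main}) shows that it always radiates less than this share:
\begin{equation}
\frac{{\cal E}^{(T)}(\omega)}{{\cal E}^{\rm grav}(\omega)}<\frac{n(n+3)}{(n+1)(n+4)} .
\end{equation}
For $n=1,2,6$ the right side is $40\%$, $56\%$ and $77\%$. The integrated shares implied by the table of Ref.~\cite{park} are $4\%$, $9\%$ and $47\%$.

Eq.~(\ref{spec}) also shows that the growth of the total ratio found in Ref.~\cite{park} continues without bound. Since $Q_1>3$, each spin-$0$ state radiates a power less than $T_H^2/2\pi$. For $\ell\leq M$ the spin-$0$ potential has a single maximum $V_m<3M^2$. Visser's bound for such a barrier \cite{visser} is $\T\geq4\omega^2(\omega^2-V_m)/(2\omega^2-V_m)^2$ for $\omega^2>V_m$, so $\T>1/2$ for $\omega\geq12\pi T_H$. Each of these states therefore radiates at least a fixed multiple of $T_H^2$. At fixed $\ell$ we have ${\cal N}^{(S)}_{\ell+1}/{\cal N}^{(S)}_\ell\to\infty$ as $n\to\infty$, so any fixed set of partial waves carries a vanishing fraction of the spin-$0$ power. Since $(L-n)/(L+n)\geq(\ell-1)/(\ell+1)$,
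\begin{equation}
\frac{\int{\cal E}^{\rm grav}d\omega}{\int{\cal E}^{(0)}d\omega}\geq\frac{(n+1)(n+4)}{2}\,\big(1-o(1)\big)\qquad(n\to\infty),
\end{equation}
in agreement with the estimate of Ref.~\cite{hod}.

In this letter we derived a closed system of functional relations for the greybody factors of the higher-dimensional non-rotating black hole. The tensor mode is its zero-free solution, and a maximum principle then shows that the scalar and vector modes are transmitted more strongly, for all $n\geq1$, $\ell\geq2$ and $\omega>0$. The argument needs the zero-free family as its reference, so it does not order the scalar and vector modes against each other. That comparison at general energy is left open.

\end{document}
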